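\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\es}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Phenotypic heterogeneity in a model of tumor growth: uniqueness of weak solutions and stability up to the incompressible limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study uniqueness for a cross-diffusion system in which cells of different phenotypes move with a common pressure and grow at different rates. In one space dimension we prove that weak solutions are unique for all data, vacuum included, both for the porous medium law and for its Hele-Shaw limit. The stability estimate is uniform in the stiffness of the pressure, so the incompressible limit requires neither subsequences nor compact supports. In any dimension, for the porous medium law and arbitrary phenotype distributions, we prove global uniqueness for continuous positive total densities with regular tails, local uniqueness for smooth total densities that may vanish, and global uniqueness for a dense $G_\delta$ set of $L^1$ data.
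\end{abstract}

\section{Introduction}

Let $n(y,x,t)$ be the density of cells of phenotype $y\in[0,1]$ at position $x\in\R^d$ and time $t$. In the model studied by David \cite{David}, all cells move down the gradient of one pressure $p(x,t)$, and each phenotype proliferates at its own rate:
\begin{equation}\label{eq:n}
\partial_t n-\nabla\cdot(n\nabla p)=nR(y,p),\qquad \varrho=\int_0^1 n\dd y .
\end{equation}
The pressure obeys a power law or its incompressible (Hele-Shaw) limit,
\begin{equation}\label{eq:law}
p=\varrho^\gamma\quad\text{if }1<\gamma<\infty,\qquad\qquad \varrho\le1,\ \ p(1-\varrho)=0\quad\text{if }\gamma=\infty .
\end{equation}
Set $P=\frac{\gamma}{\gamma+1}\varrho^{\gamma+1}$ in the first case and $P=p$ in the second. Integration in $y$ gives
\begin{equation}\label{eq:rho}
\partial_t\varrho=\Delta P+\varrho G,\qquad \varrho G=\int_0^1 nR(y,p)\dd y .
\end{equation}
This equation would be closed if $R$ did not depend on $y$. In general $G$ depends on the composition of the tissue. Since the composition is transported and never smoothed, $G$ is merely bounded.

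\paragraph{Existence and incompressible limit.}
System \eqref{eq:n} is the continuous counterpart of two-species models of contact inhibition; see \cite{DMS} for the passage from finitely many phenotypes to a continuum. Existence for two species was proved in one dimension in \cite{BDM,CFSS}, and in any dimension in \cite{BHIM,GPS,PX,J1}. The limit $\gamma\to\infty$ was carried out in \cite{PQV} for one species and in \cite{BPPS,LX} for two. For the structured system, David \cite{David} constructs global weak solutions. For compactly supported data she also shows that a subsequence converges to a solution of the Hele-Shaw problem.

\paragraph{The uniqueness problem.}
Uniqueness is singled out as an open problem in \cite{David}. Jacobs \cite{J2} constructs Lagrangian solutions whose flow is unique once the pressure is fixed, and leaves the coupled problem open. For related systems, uniqueness is known for classical solutions with positive total density \cite{DJ,DHJ}, and in weak--strong form \cite{HJ}. The one-dimensional Hele-Shaw problem with two segregated species is treated by duality in \cite{DHV}.

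There are also results in the opposite direction. When the species have different drifts, uniqueness fails already on the line \cite{CJSY,EP}, and the authors of \cite{CJSY} do not expect it in the presence of vacuum even without drifts. In \cite{GSV}, non-uniqueness is asserted for a related system on bounded domains, by prescribing the density on the interface between two species.

\paragraph{Our contribution.}
For $d=1$ we settle the question for \eqref{eq:n}. Weak solutions are unique for every $\gamma\in(1,\infty]$, with no assumption of positivity, regularity, bounded variation or segregation (Theorem~\ref{thm:1d}). The key is a duality estimate that controls the $L^1$ distance between two pressures by a weak norm of the sources, uniformly in $\gamma$. It follows that the whole family converges in the incompressible limit, for all $L^1$ data (Theorem~\ref{thm:limit}).

In any dimension and for $\gamma<\infty$, we prove uniqueness under a condition on the initial total density alone (Theorem~\ref{thm:dd}). The phenotypes may be distributed arbitrarily, for instance separated by rough interfaces, so that no strong solution need exist. We deduce that uniqueness is generic among all $L^1$ data (Theorem~\ref{thm:generic}).

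We do not solve the problem completely for $d\ge2$. General data, in particular those whose fronts advance into vacuum, and the case $\gamma=\infty$ remain open there. We also do not treat mutation terms.

Several tools are borrowed. The duality method follows \cite{PQV}, and the two-point maximum principle goes back to Kruzhkov \cite{Kr}; see also \cite{AC}. Mass coordinates and paraboloid barriers are classical for the porous medium equation \cite{Va}. The Lagrangian Osgood argument is in the spirit of Yudovich and Loeper \cite{Lo}, and the category argument imitates that of Orlicz for ordinary differential equations.

\paragraph{Plan of the paper.}
Section~\ref{sec:main} states the results and Section~\ref{sec:prel} collects general properties of weak solutions. Section~\ref{sec:1d} treats $d=1$ and Section~\ref{sec:dd} treats arbitrary $d$. Two auxiliary lemmas are proved in the appendices.

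\paragraph{Notation.}
We write $Q_T=\R^d\times(0,T)$. For a finite signed measure $\mu$ on $\R^d$ or on $[0,1]\times\R^d$, $\|\mu\|_{TV}$ is its total variation and
\[
\|\mu\|_*=\sup\Big\{\int\varphi\dd\mu:\ |\varphi|\le1,\ \operatorname{Lip}\varphi\le1\Big\}.
\]
Given two solutions, we write $\delta\varrho=\varrho_1-\varrho_2$, $\delta P=P_1-P_2$, and so on.

\section{Assumptions and main results}\label{sec:main}

\subsection{Weak solutions}

\paragraph{Assumptions on the reaction term.}
As in \cite{David}, $R$ is smooth and bounded, and for some $p_M>0$
\[
\partial_pR\le0,\qquad R(\cdot,0)>0,\qquad R(\cdot,p_M)\le0 .
\]
We denote by $B$ and $L$ the maximum of $|R|$ and the Lipschitz constant of $R$ on $[0,1]\times[0,p_M]$. The last two inequalities are used only for existence.

\paragraph{Notion of solution.}
Let $\varrho_M=p_M^{1/\gamma}$, with $\varrho_M=1$ if $\gamma=\infty$. A \emph{weak solution} on $[0,T]$ is a pair $(n,p)$ with the following properties. The map $t\mapsto n(t)$ is a narrowly continuous curve of finite nonnegative measures on $[0,1]\times\R^d$, whose $x$-marginals have densities $\varrho(t)\le\varrho_M$. The pressure satisfies \eqref{eq:law}, $0\le p\le p_M$ and $\nabla p\in L^2(Q_T)$. Finally, for all compactly supported $C^1$ functions $\varphi(y,x,t)$ and all $t\le T$,
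\begin{equation}\label{eq:weak}
\int\varphi(t)\dd n(t)-\int\varphi(0)\dd n(0)=\int_0^t\!\!\int\big(\partial_s\varphi-\nabla p\cdot\nabla\varphi+R(y,p)\varphi\big)\dd n(s)\dd s .
\end{equation}
This class contains the solutions of \cite{David}, after modification on a null set of times. It also contains systems of finitely many species, $n=\sum_i n_i(x,t)\delta_{y_i}$.

\paragraph{Assumptions on the initial data.}
The estimates below hold for all weak solutions. For existence we take data in the complete metric space
\[
\X_\gamma=\{n_0\in L^1([0,1]\times\R^d):\ n_0\ge0,\ \varrho_0\le\varrho_M\}.
\]

\subsection{One dimension: uniqueness and incompressible limit}

\begin{theorem}[Uniqueness and stability]\label{thm:1d}
Let $d=1$ and $1<\gamma\le\infty$. Let $(n_1,p_1)$ and $(n_2,p_2)$ be weak solutions on $[0,T]$ with initial masses at most $m_0$. Then
\[
\sup_{0\le t\le T}\|n_1(t)-n_2(t)\|_*+\|P_1-P_2\|_{L^1(Q_T)}\le C\,\|n_1(0)-n_2(0)\|_{TV},
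\]
where $C$ depends only on $T,m_0,p_M,B,L$, and not on $\gamma$.
\end{theorem}

\begin{theorem}[Incompressible limit]\label{thm:limit}
Let $d=1$ and $T>0$. For every $\gamma\in(1,\infty]$ and $n_{\gamma,0}\in\X_\gamma$ there is exactly one weak solution $(n_\gamma,p_\gamma)$. If $n_{\gamma,0}\to n_{\infty,0}$ in $L^1$ as $\gamma\to\infty$, then
\[
\sup_{0\le t\le T}\|n_\gamma(t)-n_\infty(t)\|_*+\|p_\gamma-p_\infty\|_{L^1(Q_T)}\longrightarrow0 .
\]
\end{theorem}

\subsection{Any dimension}

\paragraph{Additional assumption.}
Let $\gamma<\infty$ and $p_0=\varrho_0^\gamma$. For $K>1$, let $\Lambda(K)\in[0,\infty]$ be the least $\lambda$ such that
\begin{equation}\label{eq:H}
p_0(x)\le Kp_0(x')+\lambda|x-x'|^2\qquad\text{for all }x,x'\in\R^d .
\end{equation}
Set $\Lambda_*=\lim_{K\to\infty}\Lambda(K)$ and
\[
T_*=\frac1{\gamma B}\log\Big(1+\frac{\gamma B}{(2\gamma d+4)\Lambda_*}\Big),\qquad T_*=\infty\ \text{ if }\Lambda_*=0 .
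\]

\begin{theorem}\label{thm:dd}
Let $d\ge1$ and $1<\gamma<\infty$. Assume that $\Lambda(K)<\infty$ for every $K>1$. Then, for $T<T_*$, there is at most one weak solution on $[0,T]$ with initial datum $n_0$.
\end{theorem}

\begin{remark}\label{rem:ex}
The theorem applies in each of the following cases.
\begin{enumerate}
\item[(a)] $\log\varrho_0$ is uniformly continuous. Then $T_*=\infty$.
\item[(b)] $\varrho_0$ is continuous and positive, and $\sqrt{p_0}$ is $C^1$ outside a ball, with gradient tending to $0$ at infinity. Then $T_*=\infty$. Gaussian tails are included.
\item[(c)] $\sqrt{p_0}$ is Lipschitz, with constant $L_0$. Then $\Lambda_*\le L_0^2$. Every nonnegative $\varrho_0\in C^2_c(\R^d)$ is included.
\end{enumerate}
Indeed, \eqref{eq:H} is trivial when $\lambda|x-x'|^2\ge p_M$, which gives (a). Case (c) follows from $(a+b)^2\le Ka^2+\frac K{K-1}b^2$. For (b), use this inequality for nearby pairs far from the origin, and the uniform continuity of $\log p_0$ on a compact set for the other nearby pairs.
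\end{remark}

\begin{theorem}[Generic uniqueness]\label{thm:generic}
Let $d\ge1$ and $1<\gamma<\infty$. Every $n_0\in\X_\gamma$ has a weak solution on every interval $[0,T]$. The data for which it is unique for all $T$ form a dense $G_\delta$ subset of $\X_\gamma$.
\end{theorem}

\section{Preliminaries}\label{sec:prel}

For a weak solution, $\varrho\nabla p=\nabla P$ belongs to $L^1\cap L^2(Q_T)$. By a cut-off argument, \eqref{eq:weak} extends to test functions that are bounded together with their derivatives. In particular the mass grows at most like $e^{Bt}$. Equation \eqref{eq:rho} holds in $L^2(0,T;H^{-1})$, with $|G|\le B$.

The following version of the superposition principle is proved in Appendix~\ref{app:sup}.

\begin{lemma}\label{lem:sup}
For every weak solution there is a finite measure $\eta$ on pairs $(y,\xi)\in[0,1]\times C([0,T];\R^d)$, concentrated on absolutely continuous solutions of $\dot\xi=-\nabla p(\xi,t)$, such that for all $t$ and all bounded Borel $\varphi$
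\[
\int\varphi\dd n(t)=\int\varphi(y,\xi(t))\,e^{\theta(t)}\dd\eta,\qquad \theta(t)=\int_0^tR\big(y,p(\xi(s),s)\big)\dd s .
\]
In particular, the law of $\xi(t)$ under $\eta$ is at most $e^{BT}\varrho(t)\dd x$.
\end{lemma}

For $\gamma<\infty$ we use Kato's inequality \cite{Otto}. Let $\varrho_1,\varrho_2\ge0$ be locally bounded, with $P_i\in L^2(0,T;H^1_{\rm loc})$ and $\partial_t\varrho_i=\Delta P_i+f_i$, $f_i\in L^1_{\rm loc}$. Then, in distributions and up to $t=0$,
\begin{equation}\label{eq:kato}
\partial_t(\varrho_1-\varrho_2)_+\le\Delta(P_1-P_2)_++\mathbf 1_{\{\varrho_1>\varrho_2\}}(f_1-f_2).
\end{equation}
If $\varrho_1$ is bounded, then $(P_1-P_2)_+\le C(\varrho_1-\varrho_2)_+$. Testing with $e^{-\sqrt{1+|x|^2}}$ and using Gronwall's lemma then gives comparison and stability in $L^1_{\rm loc}$.

The next lemma is the compactness argument of \cite{PX,J1,David}, applied to exact solutions.

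\begin{lemma}\label{lem:comp}
Let $\gamma<\infty$ and let $(n^j,p^j)$ be weak solutions with $n^j(0)\to n_0$ in $\X_\gamma$. Then a subsequence converges in $\|\cdot\|_*$, uniformly on $[0,T]$, to a weak solution with datum $n_0$.
\end{lemma}

\begin{proof}
Let $\zeta$ be Lipschitz and nondecreasing with $\zeta(0)=0$. Testing \eqref{eq:rho} with $\zeta(p^j)$ and using the chain rule of \cite{AL}, we get
\[
\iint_{Q_T}\varrho^j\zeta'(p^j)|\nabla p^j|^2\le\zeta(p_M)\big(\|\varrho^j(0)\|_{L^1}+B\|\varrho^j\|_{L^1(Q_T)}\big).
\]
Letting $\zeta(p)$ approach $p^{1-1/\gamma}$, we see that $\nabla p^j$ is bounded in $L^2(Q_T)$. By \eqref{eq:weak}, the $n^j$ are tight and equicontinuous in $\|\cdot\|_*$, so a subsequence converges uniformly to some $n$.

Then $\varrho^j\to\varrho$ in $L^2(0,T;H^{-1}_{\rm loc})$, while $P^j$ is bounded in $L^2(0,T;H^1)$. Hence $(\varrho^j-\varrho^k)(P^j-P^k)\to0$ in $L^1_{\rm loc}$, and $\varrho^j\to\varrho$ strongly in $L^2_{\rm loc}$. The limit solves $\partial_t\varrho=\Delta P+f$, where $f$ is the weak limit of $\varrho^jG^j$. Let $E'(\varrho)=P$ and $\phi\in C_c^\infty(Q_T)$. Testing with $\phi P$ gives
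\[
\iint\phi|\nabla P|^2=\iint\big(E(\varrho)\partial_t\phi+\tfrac12P^2\Delta\phi+fP\phi\big).
\]
The same identity holds for each $j$, and its right-hand side converges. So $\nabla P^j\to\nabla P$ in $L^2_{\rm loc}(Q_T)$, and
\[
\varrho^j|\nabla p^j-\nabla p|\le|\nabla P^j-\nabla P|+|\varrho^j-\varrho||\nabla p|\to0\quad\text{in }L^1_{\rm loc}(\R^d\times[0,T]).
\]
Thus we may replace $p^j$ by $p$ in \eqref{eq:weak} for $n^j$, with a vanishing error. Since the $\varrho^j$ are uniformly bounded, we can approximate $p$ and $\nabla p$ in $L^1_{\rm loc}$ by continuous functions and pass to the limit.
\end{proof}

Call $n_0\in\X_\gamma$ \emph{regular} if it has compact support, $\sup\varrho_0<\varrho_M$, and $n_0\le C\varrho_0$ for some $C$. Any $n_0\in\X_\gamma$ is the $L^1$ limit of the regular data
\[
\mathbf 1_{\{|x|\le1/\es\}}\big[(1-2\es)\min(n_0,\varrho_0/\es)+\es\varrho_0\big].
\]
For $\gamma<\infty$, regular data have weak solutions by \cite[Theorem 2.1]{David}. By Lemma~\ref{lem:comp}, so do all data in $\X_\gamma$.

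\section{One dimension}\label{sec:1d}

In this section $d=1$, and $C$ depends only on $T,m_0,p_M,B,L$.

\subsection{A priori estimates}

The first lemma extends Aronson's Lipschitz bound \cite{Ar} to a merely bounded growth rate.

\begin{lemma}\label{lem:lip}
Every weak solution satisfies, for a.e.\ $t$,
\[
\|\partial_xp(t)\|_{L^\infty}\le\ell(t):=2\sqrt{p_M\big(B+\tfrac1{2t}\big)} .
\]
If $\gamma=\infty$, then moreover $\partial_{xx}p\ge-B$ and $|\partial_xp|\le\sqrt{2Bp_M}$.
\end{lemma}

\begin{proof}
Let $\gamma<\infty$. Take a smooth $\chi$ with $0\le\chi\le1$, $\chi=1$ on $[0,p_M]$ and $\chi=0$ on $[2p_M,\infty)$. Take $G_j\in C_c^\infty(Q_T)$ with $|G_j|\le B$ and $G_j\to G$ a.e. Solve
\[
\partial_t\varrho_j=\partial_{xx}P_j+\varrho_j\chi(p_j)G_j,\qquad p_j=\varrho_j^\gamma,
\]
with smooth positive data that are constant outside a compact set, satisfy $p_j(0)\le2p_M$, and converge to $\varrho(0)$ in $L^1_{\rm loc}$. By the maximum principle, $p_j$ stays between a positive constant and $2p_M$, so the solution is classical. It satisfies
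\[
\partial_tp_j=\gamma p_j\big(\partial_{xx}p_j+\chi(p_j)G_j\big)+|\partial_xp_j|^2 .
\]
Lemma~\ref{lem:two}(ii) gives $|\partial_xp_j|\le\ell(t)$. Since $\chi(p)=1$, \eqref{eq:kato} gives $\varrho_j\to\varrho$ in $L^1_{\rm loc}$, and the bound passes to the limit.

Let $\gamma=\infty$. Let $0\le\phi\in C_c^\infty(Q_T)$ and $\zeta=\min(p/\es,1)$. On $\{p(t)>0\}$ we have $\varrho(t)-\varrho(t-h)\ge0$. Dividing by $h$ and letting $h\downarrow0$, we get $\int_0^T\langle\partial_t\varrho,\zeta\phi\rangle\ge0$. By \eqref{eq:rho},
\[
\iint\zeta\,\partial_xp\,\partial_x\phi\le\iint\partial_xp\,\partial_x(\zeta\phi)\le B\iint\phi .
\]
As $\es\to0$ this becomes $\partial_{xx}p\ge-B$. Hence $p_M\ge h\,\partial_xp-Bh^2/2$ for all $h\in\R$, which gives the gradient bound.
\end{proof}

\begin{lemma}\label{lem:flow}
For every weak solution there is a map $X(x,t)$, defined for $\varrho(0)$-a.e.\ $x$ and nondecreasing in $x$, such that $X(x,0)=x$, $|\partial_tX|\le\ell(t)$ and
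\begin{equation}\label{eq:rep}
\int\varphi\dd n(t)=\int\varphi(y,X(x,t))\,e^{\theta(y,x,t)}\dd n(0),\qquad \theta=\int_0^tR\big(y,p(X(x,s),s)\big)\dd s .
\end{equation}
\end{lemma}

\begin{proof}
Define
\[
M(x,t)=\int_{-\infty}^x\varrho(z,t)\dd z,\qquad g(m,t)=\int_{\{z:\,M(z,t)\le m\}}\varrho G(z,t)\dd z .
\]
The function $M$ is continuous, and $M(\cdot,t)$ maps $\varrho(t)\dd x$ to Lebesgue measure on an interval. Hence $g(\cdot,t)$ is $B$-Lipschitz. Integrating \eqref{eq:rho} in $x$, we find that $M\in H^1_{\rm loc}$ and
\[
\partial_tM-\partial_xp\,\partial_xM=g(M,t)\quad\text{a.e.}
\]
The curves of Lemma~\ref{lem:sup} have speed at most $\ell\in L^1(0,T)$, and their time marginals have bounded densities. Mollifying $M$, we may therefore apply the chain rule along $\eta$-a.e.\ curve. It shows that $M(\xi(t),t)$ solves $\dot m=g(m,t)$. Thus $M(\xi(t),t)=\mu_t(M(\xi(0),0))$, where $\mu_t$ is the increasing flow of $g$.

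Let $q_t(m)=\inf\{x:M(x,t)\ge m\}$. Then $q_t(M(x,t))=x$ for $\varrho(t)$-a.e.\ $x$. So $\eta$-a.e.\ curve satisfies
\[
\xi(t)=q_t\circ\mu_t\big(M(\xi(0),0)\big)\quad\text{for all rational }t .
\]
By continuity, these curves are determined by their starting points and are ordered like them. This defines $X$.
\end{proof}

\subsection{A duality estimate}

Consider two weak solutions. Since $P=\int_0^ps^{1/\gamma}\dd s$ and the integrand is concave, we have
\begin{equation}\label{eq:dp}
\max(\varrho_1,\varrho_2)\,|\delta p|\le2|\delta P| .
\end{equation}
This is also true for $\gamma=\infty$. Together with $\partial_pR\le0$, it shows that the $x$-marginal of $(R(y,p_1)-R(y,p_2))n_1$ equals $-\kappa\,\delta P$ for some function $0\le\kappa\le2L$. Let $F$ be the $x$-marginal of $R(y,p_2)(n_1-n_2)$. Then
\begin{equation}\label{eq:diff}
\partial_t\delta\varrho=\partial_{xx}\delta P-\kappa\,\delta P+F .
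\end{equation}

\begin{lemma}\label{lem:dual}
For all $t\le T$,
\[
\|\delta\varrho(t)\|_*+\int_0^t\|\delta P\|_{L^1}\dd s\le C\Big(\|\delta\varrho(0)\|_*+\int_0^t\|F\|_*\dd s\Big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the dual problem.}
Let $b=\delta P/\delta\varrho\in[0,\infty]$. Here $b=0$ if $\delta P=0$, and $b=\infty$ if $\delta\varrho=0\ne\delta P$. Let $\bar\varrho=\varrho_1+\varrho_2$. Where $\bar\varrho\le1/2$ we have $b\le\gamma2^{-\gamma}\le1$, and $b=0$ there if $\gamma=\infty$. For $0<\es<1$, let $b^\es$ be the truncation of $b$ to $[\es,1/\es]$.

Let $[\,\cdot\,]_j$ denote space-time mollification at scale $1/j$. Outside $[0,T]$ we extend $\bar\varrho$ as a constant in time and $b^\es$ by $1$. Take a smooth $\chi$ with $0\le\chi\le1$, $\chi=0$ on $[0,1/4]$ and $\chi=1$ on $[1/2,\infty)$. Set
\[
b_j=\chi([\bar\varrho]_j)\,[b^\es]_j+\big(1-\chi([\bar\varrho]_j)\big)\,[\min(b^\es,1)]_j .
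\]
Then $\es\le b_j\le1/\es$ and $b_j\to b^\es$ a.e. Moreover $b_j\le1$ wherever $[\bar\varrho]_j\le1/4$.

Fix smooth compactly supported functions $\phi(x)$, $h(x,s)$ and $\tilde\kappa(x,s)$ with $|\phi|,|\phi'|,|h|\le1$ and $0\le\tilde\kappa\le2L$. Let $\psi$ solve, for $0<s<t$,
\[
\partial_s\psi+b_j\E=0,\qquad \E:=\partial_{xx}\psi-\tilde\kappa\psi+h,\qquad \psi(t)=\phi .
\]
The function $\psi$ is smooth and decays at infinity with its derivatives. Testing \eqref{eq:diff} with it, we obtain
\begin{equation}\label{eq:dual}
\begin{split}
\int\phi\,\delta\varrho(t)+\int_0^t\!\!\int h\,\delta P={}&\int\psi(0)\,\delta\varrho(0)+\int_0^t\!\!\int F\psi\\
&+\int_0^t\!\!\int(\delta P-b_j\delta\varrho)\E+\int_0^t\!\!\int(\tilde\kappa-\kappa)\psi\,\delta P .
\end{split}
\end{equation}

\emph{Step 2: $|\psi|\le C$.}
The coefficient $b_j$ is large only where there is mass, and we use this to build a barrier. Let $m=2m_0e^{BT}$, which bounds $\int\bar\varrho$. Let $H(x)=2me^{-|x|/(4m)}$ and $\Psi=H*[\bar\varrho]_j$. The distribution $H''$ equals $H/(16m^2)$ minus the Dirac mass at $0$. Hence
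\[
0\le\Psi\le2m^2,\qquad \partial_{xx}\Psi\le\tfrac18-[\bar\varrho]_j .
\]
Since $H''$ is a finite measure and $P_1,P_2$ are bounded, \eqref{eq:rho} also gives $|\partial_s\Psi|\le C_1$. The function $\bar\psi=1+8\Psi+(8C_1+2)(t-s)$ therefore satisfies
\[
\partial_s\bar\psi+b_j(\partial_{xx}\bar\psi-\tilde\kappa\bar\psi+1)\le-2+b_j\big(2-8[\bar\varrho]_j\big)\le0 .
\]
By the maximum principle, $|\psi|\le\bar\psi\le C_0$, where $C_0\ge1$ depends only on $T,m_0,p_M,B$.

\emph{Step 3: $|\partial_x\psi|\le C$.}
Reverse time and apply Lemma~\ref{lem:two}(i) with $f=h-\tilde\kappa\psi$, $A=2C_0$ and $k_0=1+2LC_0$. The datum $\phi$ has modulus of continuity $\min(r,2)\le\omega_{k_0}(r)$. Hence $|\partial_x\psi|\le\sqrt{2Ak_0}$, whatever the size of $b_j$.

\emph{Step 4: the error terms.}
We compute
\[
\frac{\mathrm d}{\mathrm ds}\int\Big(\frac12|\partial_x\psi|^2+\frac12\tilde\kappa\psi^2-h\psi\Big)=\int b_j\E^2+\int\Big(\frac12\partial_s\tilde\kappa\,\psi^2-\partial_sh\,\psi\Big).
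\]
By Step 2, $\int_0^t\!\int b_j\E^2\le N^2$, where $N$ depends on $\phi,h,\tilde\kappa$ but not on $j$ or $\es$. By Cauchy--Schwarz and dominated convergence, the third term on the right of \eqref{eq:dual} is bounded, in the limit $j\to\infty$, by
\[
N\Big\|\frac{\delta P-b^\es\delta\varrho}{\sqrt{b^\es}}\Big\|_{L^2(Q_T)}\le N\sqrt\es\,\big(\|\delta\varrho\|_{L^2(Q_T)}+\|\delta P\|_{L^2(Q_T)}\big).
\]
Here we used that the quotient vanishes where $\es\le b\le1/\es$, is at most $\sqrt\es|\delta\varrho|$ where $b<\es$, and is at most $\sqrt\es|\delta P|$ where $b>1/\es$. The last term of \eqref{eq:dual} is at most $C_0\|(\tilde\kappa-\kappa)\delta P\|_{L^1}$.

Let $j\to\infty$, then $\es\to0$, then $\tilde\kappa\to\kappa$ a.e. Steps 2 and 3 bound the two remaining terms. Taking the supremum over $\phi$ and $h$ concludes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:1d}}

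Let $X_i,\theta_i$ be given by Lemma~\ref{lem:flow}. Let $\hat n$ be the minimum of the measures $n_1(0)$ and $n_2(0)$, and let $e_0=\|n_1(0)-n_2(0)\|_{TV}$. Define
\begin{gather*}
D(t)=\int|X_1(t)-X_2(t)|\dd\hat n,\qquad \Theta(t)=\int_0^t\!\!\int|\partial_s\theta_1-\partial_s\theta_2|\dd\hat n\dd s,\\
S(t)=e_0+\int_0^t\|F\|_*\dd s .
\end{gather*}
All three are bounded on $[0,T]$. We estimate them in turn.

\medskip\noindent\textbf{The source.}
By \eqref{eq:rep} and Lemma~\ref{lem:lip},
\begin{equation}\label{eq:S}
\|\delta n(t)\|_*\le C\big(e_0+D(t)+\Theta(t)\big),\qquad \|F(t)\|_*\le C(1+\ell(t))\|\delta n(t)\|_* .
\end{equation}

\medskip\noindent\textbf{The growth.}
We have $|\partial_s\theta_1-\partial_s\theta_2|\le L|\delta p(X_1)|+L\ell|X_1-X_2|$. The image of $\hat n$ under $X_1(s)$ is at most $e^{BT}\varrho_1(s)\dd x$. By \eqref{eq:dp} and Lemma~\ref{lem:dual},
\begin{equation}\label{eq:Theta}
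\Theta(t)\le CS(t)+L\int_0^t\ell D\dd s .
\end{equation}

\medskip\noindent\textbf{The displacement.}
Fix $t$ and let $W=\int_0^t\delta P\dd s$. By \eqref{eq:diff} and Lemma~\ref{lem:dual},
\[
\|W\|_{L^1}+\|\partial_{xx}W\|_*\le CS(t).
\]
Let $\psi'\in C_c^\infty(\R)$ with $|\psi'|\le1$, and let $\tilde\psi$ be a mollification of $\psi$ at scale $1$. Then $|\tilde\psi''|\le C$ and $\|\psi-\tilde\psi\|_{W^{1,\infty}}\le C$. Therefore
\begin{equation}\label{eq:W}
\Big|\int\psi''W\dd x\Big|\le CS(t).
\end{equation}
On the other hand, \eqref{eq:rho} and \eqref{eq:rep} give $\int_0^t\!\int\psi''P_i=\int J_i\dd n_i(0)$, where
\[
J_i=\psi(X_i(t))-\psi(x)+\int_0^t\big[\psi(X_i(t))-\psi(X_i(s))\big]\partial_se^{\theta_i}\dd s .
\]
The differences of $\psi$ in this formula are bounded by $\int_0^T\ell\le C$. So replacing $n_i(0)$ by $\hat n$ costs at most $Ce_0$, and then replacing $\theta_2$ by $\theta_1$ costs at most $C\Theta(t)$. With $\Phi(s)=\psi(X_1(s))-\psi(X_2(s))$, we obtain
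\begin{equation}\label{eq:W2}
\int\psi''W\dd x=\int\Phi(t)e^{\theta_1(t)}\dd\hat n-\int_0^t\!\!\int\Phi(s)\,\partial_se^{\theta_1}\dd\hat n\dd s+O\big(e_0+\Theta(t)\big).
\end{equation}
Let $\nu=e^{\theta_1(t)}\hat n$. The maps $X_i(t)$ are nondecreasing, so for each $z$ the sets $\{X_1(t)\le z\}$ and $\{X_2(t)\le z\}$ are nested. Hence
\[
\sup_\psi\int\Phi(t)\dd\nu=\int_\R\big|\nu\{X_1(t)\le z\}-\nu\{X_2(t)\le z\}\big|\dd z=\int|X_1(t)-X_2(t)|\dd\nu\ge e^{-BT}D(t).
\]
Combining this with \eqref{eq:W} and \eqref{eq:W2}, we find
\begin{equation}\label{eq:D}
D(t)\le C\Big(S(t)+\Theta(t)+\int_0^tD\dd s\Big).
\end{equation}

\medskip\noindent\textbf{Conclusion.}
By \eqref{eq:S}, \eqref{eq:Theta} and \eqref{eq:D}, the sum $Y=S+\Theta+D$ satisfies
\[
Y(t)\le Ce_0+C\int_0^t(1+\ell)Y\dd s .
\]
Since $\ell$ is integrable, Gronwall's lemma gives $Y\le Ce_0$. The theorem follows from \eqref{eq:S} and Lemma~\ref{lem:dual}.\qed

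\subsection{Proof of Theorem~\ref{thm:limit}}

For $\gamma<\infty$, existence was shown in Section~\ref{sec:prel}. Uniqueness is Theorem~\ref{thm:1d}.

First fix a regular datum in $\X_\infty$. It is regular in $\X_\gamma$ for all large $\gamma$, and its pressure $\varrho_0^\gamma$ tends to $0$ uniformly. By \cite[Theorems 2.2, 2.3 and Corollary 4.7]{David}, every sequence $\gamma\to\infty$ has a subsequence along which $n_\gamma$ converges weakly$^*$, and $p_\gamma$ strongly in $L^2$, to a weak solution with $\gamma=\infty$. By Lemma~\ref{lem:flow}, the $n_\gamma$ have a common compact support and are equicontinuous in $\|\cdot\|_*$. So the convergence holds in the norms of the theorem. Since the limit is unique, the whole family converges.

Now let regular data $n_0^j$ converge in $L^1$ to $n_{\infty,0}\in\X_\infty$. By Theorem~\ref{thm:1d}, the corresponding solutions $(n^j_\infty,p^j_\infty)$ form a Cauchy sequence in the same norms. Since $\partial_{xx}p^j_\infty\ge-B$, the gradients converge in $L^1_{\rm loc}$. They are uniformly bounded and vanish outside $\{\varrho^j_\infty=1\}$, so they are also bounded in $L^2(Q_T)$. We can therefore pass to the limit in \eqref{eq:law} and \eqref{eq:weak}, which gives the solution $(n_\infty,p_\infty)$.

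Finally, let $n^j_\gamma$ be the solution with exponent $\gamma$ and datum $n^j_0$. Compare $n_\gamma$ with $n^j_\gamma$, and $n^j_\infty$ with $n_\infty$, using Theorem~\ref{thm:1d}. For $\gamma\ge2$ we have $|P_\gamma-p_\gamma|\le C\varrho_\gamma/\gamma$. Hence the upper limit of the quantity in the theorem is at most $C\|n_0^j-n_{\infty,0}\|_{L^1}$. Let $j\to\infty$.\qed

\section{Any dimension}\label{sec:dd}

In this section $\gamma<\infty$, and constants may depend on $\gamma$, $d$, $T$ and the data. We use the concave increasing function $\Omega(s)=s\log(e+1/s)$.

\subsection{A uniqueness criterion}

\begin{proposition}\label{prop:crit}
Let two weak solutions have the same initial datum. Suppose that both pressures satisfy, for a.e.\ $(x,t)$ and all $x'$,
\begin{equation}\label{eq:crit}
\begin{gathered}
|\nabla p(x,t)|\le Ct^{-1/2},\\
p(x',t)\ge p(x,t)+\nabla p(x,t)\cdot(x'-x)-\frac{|x'-x|^2}{8t}-C\,\Omega(|x'-x|^2).
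\end{gathered}
\end{equation}
Then the two solutions coincide.
\end{proposition}

\begin{proof}
Glue the measures $\eta_1,\eta_2$ of Lemma~\ref{lem:sup} along their common marginal $n_0$. This gives a measure $\pi$ on triples $(y,\xi_1,\xi_2)$ with $\xi_1(0)=\xi_2(0)$. Put $Z=\xi_1-\xi_2$ and
\[
D(t)=\int\big(|Z|^2+|\delta\theta|^2\big)e^{\theta_1}\dd\pi,\qquad I(t)=\int\delta p\,\delta\varrho\dd x\ge0 .
\]
The bounds on $\nabla p_i$ and $R$ give $D(t)\le Ct$.

Apply \eqref{eq:crit} to $p_1$ at $\xi_1$ with $x'=\xi_2$, and to $p_2$ at $\xi_2$ with $x'=\xi_1$. Adding, we get
\[
\partial_t|Z|^2\le2\big(\delta p(\xi_2)-\delta p(\xi_1)\big)+\frac{|Z|^2}{2t}+C\,\Omega(|Z|^2).
\]
We also have
\[
\partial_t|\delta\theta|^2\le2L|\delta\theta|\big(Ct^{-1/2}|Z|+|\delta p(\xi_2)|\big).
\]
By Lemma~\ref{lem:sup},
\[
\int\big(\delta p(\xi_2)-\delta p(\xi_1)\big)e^{\theta_1}\dd\pi=-I+\int\delta p(\xi_2)\big(e^{\theta_1}-e^{\theta_2}\big)\dd\pi .
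\]
Since $\varrho_2|\delta p|\le\gamma p_M|\delta\varrho|$, we have $\int|\delta p(\xi_2)|^2\dd\pi\le CI$. By Young's inequality, the remaining terms containing $\delta p(\xi_2)$ are absorbed by $-2I$, at the cost of $CD$. Jensen's inequality for $\Omega$ then yields
\[
D'\le\frac D{2t}+Ct^{-1/2}D+C\,\Omega(D).
\]

Suppose that $D(t_1)>0$. On the largest interval $(t_0,t_1]$ where $D>0$, the function $h=\log(1/D)$ satisfies
\[
h(t)\le h(t_1)+\frac12\log\frac{t_1}t+C+C\int_t^{t_1}h_+\dd s .
\]
Gronwall's lemma gives $h_+\le C(1+|\log t|)$. Thus $t_0=0$ and $h_+$ is integrable. The same inequality now gives $D(t)\ge c\sqrt t$ with $c>0$, which contradicts $D\le Ct$. Hence $D=0$, and $n_1=n_2$ by Lemma~\ref{lem:sup}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dd}}

We show that every weak solution satisfies \eqref{eq:crit}. The assumption implies that $p_0$ is continuous.

\medskip\noindent\textbf{Barriers.}
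Let $K>1$, $\lambda>\Lambda(K)$ and $x_0\in\R^d$. Define
\[
\overline p=\alpha(t)\big(Kp_0(x_0)+\lambda|x-x_0|^2\big),\qquad \underline p=\frac{\beta(t)}K\big(p_0(x_0)-\lambda|x-x_0|^2\big)_+,
\]
where
\[
\alpha'=\gamma B\alpha+(2\gamma d+4)\lambda\alpha^2,\quad\alpha(0)=1,\qquad\beta(t)=e^{-\gamma(B+2d\lambda)t}.
\]
By \eqref{eq:H}, $\underline p\le p_0\le\overline p$ at $t=0$. Using $|\nabla\overline p|^2\le4\lambda\alpha\overline p$, we check that
\[
\partial_t\overline p\ge\gamma\overline p(\Delta\overline p+B)+|\nabla\overline p|^2,\qquad \partial_t\underline p\le\gamma\underline p(\Delta\underline p-B)+|\nabla\underline p|^2,
\]
the second inequality on $\{\underline p>0\}$. The function $\underline p^{1+1/\gamma}$ is $C^1$, so the associated densities are a weak supersolution and a weak subsolution of \eqref{eq:rho}, with $G$ replaced by $B$ and $-B$ respectively. By \eqref{eq:kato}, $\underline p\le p\le\overline p$. Letting $x_0$ range over a countable dense set, we get
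\[
K^{-1}\beta(t)\,p_0\le p(t)\le K\alpha(t)\,p_0\quad\text{a.e.},
\]
as long as $\alpha$ is finite. Its blow-up time is given by the formula for $T_*$, with $\lambda$ in place of $\Lambda_*$. Taking first $K$ large and then $K$ close to $1$, we conclude that
\begin{equation}\label{eq:comp}
C^{-1}p_0\le p\le Cp_0\ \text{ on }Q_T,\qquad \lim_{t\to0}\ \sup_{\{p_0>0\}}\Big|\frac{p(t)}{p_0}-1\Big|=0 .
\end{equation}

\medskip\noindent\textbf{Rescaling.}
Choose $\tau_0\in(0,1]$ with $\Lambda(2)\tau_0\le1/2$. Fix $t\in(0,T]$ and $x_0$ with $p_0(x_0)>0$. Put $\tau=\min(t,\tau_0)$ and $r=\sqrt{\tau p_0(x_0)}$. For $|z|<1$ and $-1<s\le0$, define
\[
u(z,s)=\frac{p(x_0+rz,t+\tau s)}{p_0(x_0)},\qquad w=u^{1/\gamma}.
\]
For $|x-x_0|\le r$ and every $K>1$, \eqref{eq:H} gives
\[
\frac{1-\Lambda(K)\tau}K\le\frac{p_0(x)}{p_0(x_0)}\le K+\Lambda(K)\tau .
\]
Together with \eqref{eq:comp}, this shows that $C^{-1}\le u\le C$ and $|u-1|+\tau\le\es(t)$. Here $\es(t)$ is bounded, does not depend on $x_0$, and tends to $0$ as $t\to0$. Moreover
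\[
\partial_sw=\nabla\cdot(a\nabla w)+f,\qquad a=\gamma w^\gamma,\qquad|f|\le C\tau .
\]

\medskip\noindent\textbf{Interior estimates.}
This equation is uniformly parabolic. By the De Giorgi--Nash theorem, $a$ is uniformly H\"older continuous on smaller cylinders. By the Schauder estimates in divergence form \cite[Chapter IV]{Lie}, $w-1$ and $\nabla w$ have parabolic H\"older norms at most $C\es(t)$ there.

Let $\chi$ be a cut-off function that vanishes near the parabolic boundary and equals $1$ near $\{|z|\le1/4,\ s=0\}$. Then $U=\chi(w-1)$ solves $\partial_sU-a\Delta U=f_1+\chi f$, where
\[
f_1=\chi\nabla a\cdot\nabla w+(w-1)(\partial_s\chi-a\Delta\chi)-2a\nabla\chi\cdot\nabla w
\]
has H\"older norm at most $C\es(t)$. Extend $a$ to the whole space, keeping its bounds and regularity, and write $U=U_1+U_2$ as the sum of the potentials of $f_1$ and $\chi f$. Schauder's estimate gives $|D^2U_1|\le C\es(t)$. The fundamental solution and its first two space derivatives satisfy Gaussian bounds \cite[Chapter IV, \S13]{LSU}. Hence, for $|z|\le1/4$,
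\[
|\nabla U_2(z,0)-\nabla U_2(0,0)|\le C\tau\int_0^1\min\Big(\frac1{\sqrt\sigma},\frac{|z|}\sigma\Big)\dd\sigma\le C\tau|z|\log\frac1{|z|}.
\]
Returning to $p$, we have proved that
\begin{gather}
|\nabla p(x_0,t)|\le C\es(t)\sqrt{p_0(x_0)/\tau},\label{eq:grad}\\
|\nabla p(x,t)-\nabla p(x_0,t)|\le C|x-x_0|\Big(\frac{\es(t)}\tau+\log\Big(e+\frac1{|x-x_0|}\Big)\Big)\label{eq:LL}
\end{gather}
whenever $|x-x_0|\le r/4$.

\medskip\noindent\textbf{Vacuum and distant points.}
If $p_0(x_0)=0$, then $p(x,t)\le C|x-x_0|^2$ by \eqref{eq:H} and \eqref{eq:comp}. So $p(\cdot,t)$ is differentiable at $x_0$ with zero gradient, and \eqref{eq:grad} holds at every point.

If $|x-x_0|>r/4$, including the case $r=0$, then \eqref{eq:H} gives
\[
\sqrt{p_0(x)}+\sqrt{p_0(x_0)}\le C|x-x_0|/\sqrt\tau .
\]
So \eqref{eq:LL} follows from \eqref{eq:grad} at $x$ and at $x_0$. Thus \eqref{eq:LL} holds for all pairs of points.

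Since $\es(t)\to0$, we have $C\es(t)/\tau\le\frac1{4t}+C'$ on $(0,T]$. Integrating \eqref{eq:LL} along segments and using \eqref{eq:grad}, we obtain \eqref{eq:crit}. Proposition~\ref{prop:crit} concludes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:generic}}

Existence was shown in Section~\ref{sec:prel}. For an integer $k\ge1$ and a rational $T>0$, let $\mathcal F_{k,T}\subset\X_\gamma$ be the set of data having two weak solutions on $[0,T]$ with
\[
\sup_{t\le T}\|n_1(t)-n_2(t)\|_*\ge1/k .
\]
This set is closed by Lemma~\ref{lem:comp}. The data for which uniqueness holds are those outside every $\mathcal F_{k,T}$, so they form a $G_\delta$ set.

To prove density, let $0\ne n_0\in\X_\gamma$ and convolve it in $x$ with the probability density $c\,\es^{-d}e^{-|x|/\es}$. The result lies in $\X_\gamma$ and converges to $n_0$ in $L^1$ as $\es\to0$. The logarithm of its total density is $\es^{-1}$-Lipschitz. By Theorem~\ref{thm:dd} and Remark~\ref{rem:ex}(a), its solution is unique for all times.\qed

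\begin{remark}
We do not know whether the exceptional set is empty when $d\ge2$. The second condition in \eqref{eq:crit} is one-sided, so it allows the convex corner of the pressure at a moving front. However, \eqref{eq:crit} cannot hold in general: already for one species, the pressure gradient blows up when a hole in the support closes \cite{AG}.
\end{remark}

\appendix

\section{Superposition with a source}\label{app:sup}

\begin{proof}[Proof of Lemma~\ref{lem:sup}]
We follow the proof of \cite[Theorem 8.2.1]{AGS}, carrying $\theta$ as an extra coordinate; see \cite{Ma} for related representations. Put $z=(y,x)$, $v=(0,-\nabla p)$ and $w=R(y,p)$. Then $\partial_tn+\nabla_z\cdot(vn)=wn$ in $\R^{1+d}$.

Let $n^\es$, $v^\es n^\es$ and $w^\es n^\es$ be the convolutions of $n$, $vn$ and $wn$ with a Gaussian of width $\es$. They solve the same equation. Moreover $|w^\es|\le B$, and $\int|v^\es|^2\dd n^\es\le\int|v|^2\dd n$ by Jensen's inequality. The method of characteristics applies as in \cite[Section 8.1]{AGS}: the energy bound excludes escape to infinity, in either direction of time, for almost every trajectory. It gives
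\[
n^\es(t)=Z^\es(t)_\#\big(e^{\theta^\es(t)}n^\es(0)\big),\qquad\dot Z^\es=v^\es(Z^\es,t),\quad\dot\theta^\es=w^\es(Z^\es,t),\quad\theta^\es(0)=0 .
\]
Let $\eta^\es$ be the law of the path $\Xi=(Z^\es,\theta^\es)$ under $n^\es(0)$. The law of $Z^\es(t)$ is at most $e^{BT}n^\es(t)$. So the $\eta^\es$ have bounded kinetic energy and are tight. Let $\eta$ be a limit point. It satisfies the representation formula, with $\theta$ the last coordinate of the path.

Let $V=(v,w)$, and let $\bar V(z,t)$ be continuous with compact support. Then
\[
\int\min\Big(1,\Big|\Xi(t)-\Xi(0)-\int_0^t\bar V(Z(s),s)\dd s\Big|\Big)\dd\eta\le e^{BT}\int_0^T\!\!\int|V-\bar V|\dd n(s)\dd s .
\]
Indeed, this holds for $\eta^\es$ up to an error that vanishes with $\es$, and the integrand on the left is bounded and continuous. Let $\bar V\to V$ in $L^1(\mathrm dn\dd s)$. We find that $\eta$-a.e.\ path solves $\dot Z=v$ and $\dot\theta=w$.
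\end{proof}

\section{A two-point maximum principle}

For $A,k>0$ and $r\ge0$, let
\[
\omega_k(r)=A-\frac k2\Big(\sqrt{2A/k}-r\Big)_+^2 .
\]
This is a concave modulus of continuity, with $\omega_k'(0)=\sqrt{2Ak}$ and $\omega_k(r)\ge\min\big(r\sqrt{Ak/2},A\big)$.

\begin{lemma}\label{lem:two}
Let $u$ be a classical solution on $\R\times[0,T]$ of
\[
\partial_tu=b(\partial_{xx}u+f)+c|\partial_xu|^2,
\]
where $b\ge0$, $|f|\le k_0$ and $c$ is a constant. Assume that the oscillation of $u$ is at most $A$, and that $u$ tends to a constant as $|x|\to\infty$, uniformly in $t$.
\begin{enumerate}
\item[(i)] If $u(\cdot,0)$ has modulus of continuity $\omega_{k_0}$, then so does $u(\cdot,t)$.
\item[(ii)] If $b=\gamma u$, then $u(\cdot,t)$ has modulus of continuity $\omega_{k(t)}$, where $k(t)=k_0+\frac1{2\gamma t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=k_0$ in case (i) and $k=k(t)$ in case (ii), and write $\omega=\omega_k(|x-x'|)$. Suppose that
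\[
u(x,t)-u(x',t)-\omega-\es t
\]
is positive somewhere, for some $\es>0$. It can be positive only when $0<|x-x'|<\sqrt{2A/k}$. By the behavior of $u$ at infinity, it attains a positive maximum, and this happens at some $t>0$. In case (ii), this last point uses the uniform continuity of $u$ and $k(t)\to\infty$ as $t\to0$.

At the maximum we have $\partial_xu(x)=\partial_xu(x')$, $\partial_{xx}u(x)\le-k$ and $\partial_{xx}u(x')\ge k$. Therefore
\[
\es+\partial_t\omega\le\partial_tu(x)-\partial_tu(x')\le-\big(b(x)+b(x')\big)(k-k_0).
\]
In case (i) this is a contradiction.

In case (ii) we have $u(x')\ge0$, so $b(x)\ge\gamma\omega$. With $r=|x-x'|$, we have $\omega=\sqrt{2Ak}\,r-kr^2/2$. Since $k'=-2\gamma(k-k_0)^2$,
\[
\partial_t\omega=\frac{k'}{2k}\big(\sqrt{2Ak}\,r-kr^2\big)\ge\frac{k'}{2k}\,\omega\ge-\gamma(k-k_0)\,\omega .
\]
This is again a contradiction.
\end{proof}

\end{document}
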